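# Two-loop and threshold effects in the time-slice correlator of the three-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cut contribution to time-slice correlations in the broken phase of the 3D Ising model was computed by Provero at one loop in $\phi^4$ theory. We obtain it at two loops, for any temperature and magnetic field, with a spectral density that consists of elementary functions. We then sum the leading and next-to-leading logarithms of the two-particle threshold to all orders. The resulting correlator contains a bound state, whose mass and weight we determine, and a continuum that decays as $e^{-2mt}/(t\log^2t)$ instead of $e^{-2mt}/t$. In zero field the binding energy at weak coupling is $\frac{4}{27}m\,e^{-8\pi m/g}$. This corrects the published prefactor $4/\sqrt3$, and reduces the next-to-leading term in the logarithm of the binding energy, in the usual renormalization scheme, from $2.6$ to $-0.148$.

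## 1 Introduction

Masses in a statistical model are usually measured by fitting time-slice correlations. Such fits need the contribution of the multiparticle continuum, which can otherwise be confused with an excited state. For the broken phase of the 3D Ising model, Provero [1] computed this contribution at one loop in $\phi^4$ theory.

Much has been learned since. Caselle, Hasenbusch and Provero [2] computed two universal amplitude ratios at two loops. They also found in simulations a state of mass $M=1.83(3)\,m$, where $m$ is the mass gap. With Zarembo they interpreted it as a two-particle bound state [3], and computed its binding energy at next-to-leading order [4]. The correction came out larger than the leading term.

The spectrum and spectral functions have also been studied by exact diagonalization [5], functional methods [6,7] and fuzzy regularizations [8]. On the analytic side, Rajantie [9] gave the two-loop self-energy in terms of dilogarithms and one unevaluated integral. The logarithmic threshold behavior of scattering in $2+1$ dimensions was established in [10,11], and the leading logarithms of threshold production amplitudes are discussed in [12].

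Here we give a formula for the correlator that is complete at two loops and contains the leading and next-to-leading two-particle threshold logarithms of every higher order. To our knowledge the elementary two-loop density, the resummed continuum at this accuracy, the weight of the bound state, and the next-to-leading binding energy in a magnetic field are new. In zero field our binding energy differs from that of [4], and we identify the vertex correction responsible.

We work within perturbative field theory and make no constructive claims. Sect. 2 fixes the notation and collects the one-loop ingredients. Sect. 3 contains the two-loop calculation, and Sect. 4 the resummation and the main result. Universal ratios are treated in Sect. 5, and the range of validity in Sect. 6.

## 2 Time-slice correlators and their spectral density

Consider the action
$$
\int d^3x\left[\tfrac12(\partial\phi)^2+\tfrac r2\phi^2+\tfrac g{24}\phi^4-H\phi\right].
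$$
We expand around the exact magnetization $v$ and put the physical mass $m$ in the propagators. Counterterms cancel the tadpoles and keep the pole in place. The field and the coupling $g$ need no renormalization. We trade $(r,H)$ for
$$
a=\frac{g}{8\pi m},\qquad \kappa=\frac{gv^2}{m^2},\tag{1}
$$
and from now on set $m=1$. The cubic coupling $\lambda=gv$ obeys $\lambda^2=\kappa g$, so the loop expansion is an expansion in $a$ at fixed $\kappa$. We write
$$
s=E^2=-p^2,\qquad q=\sqrt{s-3},\qquad \ell=\log 3 .
$$

Let $G(s)$ be the connected propagator, and $S(t)$ the average of $\phi$ over a slice of area $L^2\to\infty$. For $t>0$ the spectral representation reads
$$
C(t)\equiv L^2\langle S(t)S(0)\rangle_c=\frac Z2e^{-t}+\int dE\,\sigma(E)e^{-Et},\qquad Z=1-2\int dE\,E\,\sigma(E).\tag{2}
$$
Here $\sigma=\mathrm{Im}\,G/\pi$ with the one-particle pole removed. The sum rule for $Z$ expresses $p^2G\to1$ at large $p$. In terms of the form factors $F_n=\langle0|\phi|p_1\dots p_n\rangle$,
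$$
\sigma=\sum_{n\ge2}\sigma_n,\qquad \sigma_n=\frac1{2\pi\,n!}\int d\Phi_n|F_n|^2,\qquad d\Phi_2=\frac1{4E}\frac{d\theta}{2\pi},\qquad d\Phi_3=\frac{dw}{16\pi E}\frac{d\theta}{2\pi}.\tag{3}
$$
In $d\Phi_3$, the variable $w\in[2,E-1]$ is the invariant mass of one pair, and $\theta$ is the angle in the rest frame of that pair.

### 2.1 One-loop integrals

Let $b(s)$, $T(s)$ and $X(s,s')$ be $8\pi$ times the bubble, the triangle with two legs on shell, and the box with four legs on shell. Such integrals are known to be elementary in three dimensions [13]. We derive the values we need.

On the two-particle cut an exchanged line gives the factor $[1+(s-4)\sin^2(\theta/2)]^{-1}$. Its angular average is $1/q$, and the average of its square is $(s-2)/2q^3$. With equal masses there are no anomalous thresholds, so
$$
\{b(s),\,T(s),\,X(s,0)\}=\int_2^\infty\frac{2\,dE'}{E'^2-s}\left\{1,\ \frac1{q'},\ \frac{E'^2-2}{2q'^3}\right\}.\tag{4}
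$$
The substitution $y=(E'+q')^2$ turns $T$ into $4\int_9^\infty dy/[(y+3)^2-4sy]$, whose denominator has the roots $(E\pm q)^2$. For $3<s<4$ this gives
$$
b=\frac1E\log\frac{2+E}{2-E},\qquad T=\frac1{Eq}\log\frac{(E+2q)^2}{(E+q)^2(4-s)}.\tag{5}
$$
The formula for $b$ holds for all $0<s<4$. In particular
$$
b(1)=\ell,\qquad \zeta\equiv b'(1)=\tfrac23-\tfrac\ell2 .
$$
Above threshold $\mathrm{Im}\,b=\pi/E$. The real parts $\bar b$ and $\bar T$ are obtained by taking absolute values inside the logarithms.

Inserting $\int_2^\infty dE/(E^2q)=1/6$ and $\int_2^\infty dE/q^3=1/3$ in (4), we find
$$
b(0)=1,\qquad T(0)=\tfrac13,\qquad X(0,0)=\tfrac29 .\tag{6}
$$
At $s=4$ the integrand of $X-T$ reduces to $-1/q'^3$. Together with (5), this gives for $s\to4$
$$
T=b-\ell+o(1),\qquad X(s,0)=b-\ell-\tfrac13+o(1).\tag{7}
$$

### 2.2 One-loop vertices

The vertices follow by expanding $\frac12\mathrm{Tr}\log(-\partial^2+1+\lambda\varphi+g\varphi^2/2)$ in $\varphi=\phi-v$. The propagator is
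$$
G(s)=\frac1{1-s}\left[1+\frac{\kappa a}2\,\frac{b(s)-\ell}{1-s}\right],\qquad Z=1-\frac{\kappa\zeta a}2 .\tag{8}
$$
The cubic vertex receives a triangle and three bubbles, one for the momentum of each leg. With two legs on shell,
$$
\Gamma_3=\lambda[1+a\gamma(s)],\qquad \gamma(s)=\kappa T(s)-\tfrac12[b(s)+2b(1)]=\kappa T(s)-\tfrac12b(s)-\ell .\tag{9}
$$
In terms of the Mandelstam variables $s_1=s$, $s_2$, $s_3$, the on-shell quartic vertex is
$$
\Gamma_4=g\Big[1+a\sum_i\big(2\kappa T(s_i)-\tfrac12b(s_i)\big)-a\kappa^2\sum_{i<j}X(s_i,s_j)\Big].\tag{10}
$$

The case treated in [1] is the coexistence line $H=0$, $v\neq0$. There the one-loop equation of state is $r+gv^2/6+g\langle\varphi^2\rangle/2=0$, which gives $G^{-1}=-s+\kappa/3-\kappa a\,b(s)/2$. This must vanish at $s=1$, so
$$
\kappa=3\left[1+\tfrac32\ell a+O(a^2)\right]\qquad\text{on the coexistence line.}\tag{11}
$$

## 3 The correlator at two loops

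At order $a^2$, Eq. (3) requires $F_2$ at one loop and $F_3$ at tree level.

**Two particles.** The reduction formula gives $F_2=-Z\,\Gamma_3\,G$. From (8) and (9),
$$
\sigma_2=\frac{\kappa a\,[1+a\,\eta(E)]}{2E(s-1)^2},\qquad
\eta=2\kappa\bar T-\bar b-2\ell-\kappa\zeta-\kappa\,\frac{\bar b-\ell}{s-1}\qquad(E>2).\tag{12}
$$

**Three particles.** Let $x_1,x_2,x_3$ be the squared invariant masses of the three pairs, each diminished by 1. The contact graph and the three exchange graphs give
$$
F_3=\frac g{s-1}\Big(1+\kappa\sum_i\frac1{x_i}\Big).
$$
Phase space is symmetric under permutations. We may therefore replace the square of the bracket by
$$
1+\frac{6\kappa}{x_1}+\frac{3\kappa^2}{x_1^2}+\frac{6\kappa^2}{x_1x_2}.
$$
Take $x_1=x=w^2-1$. The second and third terms involve
$$
I_1=\int_2^{E-1}\frac{dw}{x}=\frac12\log\frac{3(E-2)}E,\qquad
I_2=\int_2^{E-1}\frac{dw}{x^2}=\frac13-\frac{E-1}{2E(E-2)}-\frac{I_1}2 .\tag{13}
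$$

For the last term, in the rest frame of the pair we have $x_2=A+B\cos\theta$, where
$$
A=\frac{s-x}2,\qquad B^2=\frac{(w^2-4)[(s-x)^2-4s]}{4w^2}.
$$
Then $A^2-B^2=Q/w^2$ with $Q=x^2-sx+sq^2$, and the angular average of $1/x_2$ is $w/\sqrt Q$. The remaining integral is
$$
J=\frac12\int_3^{E(E-2)}\frac{dx}{x\sqrt Q}=\frac1{2Eq}\log\frac{P(3)}{P(E(E-2))},\qquad P(x)=\frac{2Eq^2-Ex+2q\sqrt Q}x .
$$
At the two endpoints $\sqrt Q$ equals $q^2$ and $E(E-1)$. Using $E^2-q^2=3$,
$$
P(3)=\frac{(E+q)^2(q^2-1)}{E+2q},\qquad P(E(E-2))=\frac{(q+1)(E+2q)}{q-1},
$$
so that
$$
J=\frac1{Eq}\log\frac{(q-1)(E+q)}{E+2q}.\tag{14}
$$
Collecting terms,
$$
\sigma_3=\frac{a^2\,W(E)}{3E(s-1)^2},\qquad W=E-3+6\kappa I_1+3\kappa^2I_2+6\kappa^2J\qquad(E>3).\tag{15}
$$

Eqs. (2), (12) and (15) give the complete two-loop correlator, including $Z$. At first order and $\kappa=3$ they reduce to the result of [1], up to the normalization of the field.

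**A check.** At large $p$, the operator product expansion fixes the $1/|p|$ term of the self-energy to be $\frac12g^2\langle\phi^2\rangle$ times the massless bubble $1/8|p|$. To this order $\langle\phi^2\rangle=v^2-1/4\pi$. The coefficient of $E^{-5}$ in $\sigma$ must therefore be $g^2\langle\phi^2\rangle/16\pi=\kappa a/2-a^2$. Eqs. (12) and (15) give
$$
\frac{\kappa a}2\big[1-a(2\ell+\kappa\zeta)\big]+\frac{a^2}3\Big[-3+3\kappa\ell+\tfrac32\kappa^2\zeta\Big]=\frac{\kappa a}2-a^2,\tag{16}
$$
as required.

## 4 The two-particle threshold

By (7), as $E\to2$,
$$
\eta=k_0\bar b+\eta_0+o(1),\qquad k_0=\tfrac53\kappa-1,\qquad \eta_0=-2\ell-\kappa\left(\tfrac23+\tfrac76\ell\right).\tag{17}
$$
The function $\bar b$ diverges logarithmically there. The two-loop continuum in $C(t)$ is thus of relative order $a\log t$, and no fixed order describes long distances. In this section we take $\kappa>0$.

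### 4.1 Structure to all orders

We follow the argument of Bros and Iagolnitzer [11] for the scattering amplitude, and apply it also to $F_2$ and $G$. Every graph is a chain of blocks that have no two-line cut in the $s$ channel, joined by pairs of full propagators. Order by order the blocks are analytic near $s=4$. This includes the single lines $1/(1-s)$ that they may contain.

Let $U$ and $V$ be blocks projected on the $s$-wave, and $\hat U,\hat V$ their on-shell values. A link between them satisfies
$$
\frac12\int\frac{d^3k}{(2\pi)^3}\,U\,G\,G\,V=\beta\,Z^2\,\hat U\hat V+\text{analytic at }s=4,\qquad \beta=\frac{b(s)}{16\pi}.
$$
This is Eq. (7) of [11]. It holds because subtracting the on-shell values cancels one of the two poles that pinch the contour.

Each link is therefore a rank-one term proportional to $\beta$ plus a regular term. Absorb the regular terms into the blocks. The remaining chains form geometric series:
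$$
f=\frac K{1-\beta K},\qquad F_2=\frac{F_0}{1-\beta K},\qquad G=G_0+\frac{\beta F_0^2}{1-\beta K}.\tag{18}
$$
Here $f$ is the $s$-wave scattering amplitude, taken positive for attraction. The functions $K$, $F_0$ and $G_0$ are perturbative series whose coefficients are real analytic at threshold.

All threshold logarithms are explicit in (18). The resummation consists in truncating $K$ and $F_0$ while keeping the denominators. As in any perturbative bound-state calculation, we assume that the series for the regular functions are asymptotic.

### 4.2 The threshold constants

Comparing (18) with (12) and (17) gives
$$
F_0^2\big|_{E=2}=\frac{\kappa g}9\,[1+a\eta_0+O(a^2)].\tag{19}
$$
To find $K$ we need the scattering amplitude
$$
Z^2\Big[-\Gamma_4+\sum_i\Gamma_3(s_i)^2G(s_i)\Big].\tag{20}
$$
Near threshold $s_2$ and $s_3$ are $O(4-s)$. Setting them to zero causes an error $O((4-s)\log(4-s))$. The tree amplitude is then $gk_0$. By (6)–(10), the one-loop terms in units of $ga$ are as follows.

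| Origin | Contribution |
|---|---|
| bubbles in $\Gamma_4$ | $\frac12(b+2)$ |
| triangles in $\Gamma_4$ | $-2\kappa\,(b-\ell+\frac23)$ |
| boxes in $\Gamma_4$ | $\kappa^2(2b-2\ell-\frac49)$ |
| exchange in the $s$ channel | $\frac\kappa3(b+2\ell)-\frac{11}{18}\kappa^2(b-\ell)$ |
| exchange in the crossed channels | $-2\kappa(1+2\ell)+\kappa^2(\frac73-\ell)$ |
| factor $Z^2$ | $-\kappa\zeta k_0$ |

The coefficients of $b$ add up to $\frac12-\frac53\kappa+\frac{25}{18}\kappa^2=\frac12k_0^2$. This is exactly the term $\beta K^2$ required by (18). The remainder gives
$$
K\big|_{E=2}=gk,\qquad k=k_0+ak_1+O(a^2),\qquad
k_1=1-\kappa\left(\tfrac83+\tfrac{11}6\ell\right)+\tfrac79\kappa^2(1-2\ell).\tag{21}
$$

### 4.3 The resummed correlator

Let $k_0\ne0$. Using the explicit form of $b$, the last equation in (18) becomes
$$
G=\text{analytic}+\frac{N(E)}{\log[(2-E)/D(E)]},\qquad N=16\pi E\,\frac{F_0^2}{K^2},\qquad D=(2+E)\,e^{-16\pi E/K}.\tag{22}
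$$
Poles are the solutions of $2-E=D(E)$.

If $k_0<0$, then $D$ is exponentially large for small $a$, and there is no pole near threshold. If $k_0>0$, then $D$ is exponentially small and $\partial_E\log D=O(1/a)$. There is then exactly one pole, at $M=2-\Delta$, and it contributes $N\Delta\,\delta(E-M)$ to $\sigma$. Up to relative terms $O(\Delta/a)$ we may evaluate $D$ and $N$ at $E=2$. Eqs. (19) and (21) give
$$
\Delta=4\exp\left[-\frac4{ak_0}+\frac{4k_1}{k_0^2}+O(a)\right],\qquad
N=\frac{4\kappa}{9ak_0^2}\left[1+a\Big(\eta_0-\frac{2k_1}{k_0}\Big)+O(a^2)\right].\tag{23}
$$

Above threshold, (18) gives $\sigma_2=F_0^2/(16\pi E\,|1-\beta K|^2)$. We use the threshold value of $K$ in the denominator and fix the numerator by matching to (12). This yields
$$
\boxed{\begin{aligned}
C(t)={}&\frac Z2\,e^{-t}+\Theta(k_0)\,N\Delta\,e^{-(2-\Delta)t}\\
&+\frac{\kappa a}2\int_2^\infty\frac{dE\;e^{-Et}}{E(s-1)^2}\;\frac{1+a(\eta-k_0\bar b)}{\left(1-\frac12ak\bar b\right)^2+\left(\frac{\pi ak}{2E}\right)^2}
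+\frac{a^2}3\int_3^\infty\frac{dE\;e^{-Et}\,W}{E(s-1)^2},
\end{aligned}}\tag{24}
$$
where $\Theta$ is the step function and $Z$ has its two-loop value.

Eq. (24) is the main result of this paper. Expanding the denominator reproduces (12), so the formula is exact through two loops at every $t$. At threshold the numerator tends to $1+a\eta_0$. By (18), (19) and (21), the formula therefore also reproduces all terms $a^{n+1}\log^n(E-2)$ and $a^{n+2}\log^n(E-2)$ of the spectral density.

### 4.4 Long distances

For $t\gg1$ the continuum is dominated by small $\epsilon=E-2$. There (22) gives
$$
\sigma\simeq\frac N{\log^2(\epsilon/D)+\pi^2},
$$
with $N$ and $D$ taken at threshold. When also $|\log Dt|\gg1$, the continuum is
$$
C_{\rm cont}(t)\simeq\frac{N\,e^{-2t}}{t\,\log^2(Dt)}.\tag{25}
$$
The one-loop tail $\kappa a\,e^{-2t}/36t$ is recovered only while $a\log t\ll1$. A squared logarithm of the same kind is known for correlations of even operators above the critical temperature [14].

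For $k_0>0$ the pole and the continuum combine into one function. For $\delta=2-E>\Delta$ we have
$$
\frac1{\log(\delta/\Delta)}=\int_0^\infty dy\,\Big(\frac\Delta\delta\Big)^y,
$$
and $\delta^{-y}$ is the Laplace transform of $t^{y-1}/\Gamma(y)$. Hence, for $t\gg1$ and any value of the product $t\Delta$,
$$
C(t)-\frac Z2e^{-t}\simeq N\,\frac{e^{-2t}}t\int_0^\infty dy\,\frac{(t\Delta)^y}{\Gamma(y)}.\tag{26}
$$
The same function appears in the heat kernel of a two-dimensional point interaction [15].

The bound state merges with the threshold where $k=0$. By (21) this happens on the curve
$$
\kappa=\frac35\left[1+\frac{16+83\log3}{50}\,a+O(a^2)\right].\tag{27}
$$
At lowest order this is $r=\frac76gv^2$, which lies above the critical temperature in a nonzero field. On this curve $\beta K$ vanishes at threshold, and the $e^{-2t}/t$ law survives the resummation.

## 5 The universal ratios $\xi/\xi_{2nd}$ and $M/m$

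We now return to the coexistence line (11). In the scheme used in [1,2,4],
$$
m_R^2=\frac{G(0)}{G'(0)},\qquad Z_R=m_R^2\,G(0),\qquad u_R=\frac{3m_RZ_R}{v^2}.
$$
From (8), $G'(0)=1+a(\frac{25}8-3\ell)$, $Z_R=1-a/8$ and $m_R^2=1+y_1a$, where $y_1=\frac32\ell-\frac{13}8$. Therefore
$$
\frac1a=\frac{8\pi}{u_R}-\frac{15}{16}-\frac34\ell+O(u_R),\tag{28}
$$
in agreement with [4]. Estimates for the Ising model are obtained by expanding in $u_R$ and setting $u_R^*=14.3(1)$ [16].

### 5.1 The ratio $\xi/\xi_{2nd}$

This ratio equals $m_R/m$ and provides a second test of Sect. 3. The spectral representation gives
$$
G(0)-G'(0)=2\int dE\,\sigma\,\frac{s-1}{E^3}=y_1a+y_2a^2,
$$
$$
y_2=\int_2^\infty dE\,\frac{3\eta+\frac92\ell+\frac23W\,\Theta(E-3)}{s^2(s-1)}\bigg|_{\kappa=3}\simeq-0.0062 .
$$
The last value comes from a quadrature by hand. Dividing by $G'(0)$ and using (28), we find
$$
\frac\xi{\xi_{2nd}}\simeq1+0.00573\,\frac{u_R}{4\pi}+0.0047\left(\frac{u_R}{4\pi}\right)^2 .\tag{29}
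$$
The two-loop calculation of [2] gave the coefficients $0.00573$ and $0.00474$.

### 5.2 The ratio $M/m$

At $\kappa=3$, Eq. (21) gives $k_1=-\frac{39}2\ell$. The correction (11) adds $\frac{15}2\ell a$ to $k_0=4$. Thus $k=4(1-3\ell a)$, and (23) becomes
$$
\Delta=\frac{2m-M}m=\frac4{27}\,e^{-8\pi m/g}\,[1+O(a)],\qquad N=\frac{1+2(\ell-1)a+O(a^2)}{12a}.\tag{30}
$$

Eq. (2.27) of [4] has $4/\sqrt3$ in place of $4/27$. The two calculations can be compared term by term. The one-loop terms of (20) that contain $b(0)$, $T(0)$ or $X(0,0)$ are
$$
\kappa^2,\quad-2\kappa,\quad1,\quad\tfrac43\kappa^2,\quad-\tfrac43\kappa,\quad\tfrac29\kappa^2 .
$$
At $\kappa=3$ they equal $9,-6,1,12,-4,2$. These are precisely the six contributions listed in Eq. (2.22) of [4].

That list has no counterpart of the term $-\ell$ in (9). This term comes from the two vertex graphs whose bubble carries the momentum of an on-shell leg. They are one-particle irreducible, so the factor $Z$ does not account for them. Dropping the term would add $\frac{10}3\kappa\ell a=10\ell a$ to $k$, and would turn $4/27$ into exactly $4/\sqrt3$. It therefore explains the whole discrepancy.

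The term is required by the Bose symmetry of $\Gamma_3$, and both of our checks are sensitive to it. Without it, a term $\kappa\ell a^2$ would be left over in (16), and the last coefficient in (29) would be $0.011$.

In terms of the renormalized coupling,
$$
\log\Delta=-\frac{8\pi}{u_R}+\frac{15}{16}+2\log2-\frac94\log3+O(u_R)=-\frac{8\pi}{u_R}-0.148+O(u_R).\tag{31}
$$
At $u_R^*$ the leading term is $-1.76$, and the comparison with numerical results is:

| | constant in $\log\Delta$ | $\Delta$ |
|---|---|---|
| leading order [4] | omitted | $0.172$ |
| next-to-leading order of [4] | $+2.60$ | $2.3$ |
| Eq. (31) | $-0.148$ | $0.149$ |
| Monte Carlo [2] | | $0.17(3)$ |
| exact diagonalization [5] | | $0.16(1)$ |

The weight of the bound state in $C(t)$, relative to that of the lightest particle, is also universal. From (8), (28) and (30),
$$
\frac{2N\Delta}Z=\frac\Delta6\left[\frac{8\pi}{u_R}+\frac12\log3-\frac{31}{16}+O(u_R)\right].\tag{32}
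$$

## 6 Discussion

Eq. (24) describes the one-particle pole, the bound state and both continua in one formula. It also shows that the bound state and the cut are not independent. By (26), for $t\Delta\ll1$ they combine into the perturbative tail, and for $t\Delta\gg1$ the pole dominates. A fit that adds a free exponential to the one-loop cut misses the accompanying change in the continuum.

The large next-to-leading correction found in [4], which taken literally makes $M$ negative, disappears once the full cubic vertex is used. Eq. (31) gives $M/m\simeq1.85$.

This numerical agreement should be read with caution. Our formulae are controlled at weak coupling, and $u_R^*$ is not small. In (32) the correction is about $80\%$ of the leading term, so that equation gives no useful number for the Ising model.

There are also corrections to $\log\Delta$ that lie beyond all orders in $a$. The tree-level $s$-wave amplitude is $K=g[-1-\kappa/(s-1)+2\kappa/q]$. Inserting it in (22) at $\kappa=3$ shows that the first such correction is $19\Delta/6a$. It is exponentially small at weak coupling, but of order one at $u_R^*$. We therefore attach no error bar to the value $1.85$. A controlled estimate would need the energy dependence of $K$ beyond tree level and its threshold value at two loops, which we have not computed.
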